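\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title{Principal Eigenvalues for Transport-Nonlocal Operators:\\
A Short Proof by Maximal Subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

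\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Liang, Zhang and Zhang for a
transport--nonlocal operator on a compact manifold to have a principal
eigenvalue. Adapting Wielandt's argument for matrices, we obtain the eigenvalue
as the largest parameter at which a resolvent equation has a nonnegative
subsolution. At that parameter every such subsolution is a strictly positive
solution. Existence, dominance, algebraic simplicity and the spectral-radius
test all follow from this fact. The proof needs no Krein--Rutman theorem, no
adjoint eigenfunctional and no continuity of the spectral radius.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of Liang, Zhang and
Zhang~\cite{LZZ}. Let $(M,g)$ be a smooth, compact, connected Riemannian
manifold without boundary, with distance $d_g$ and normalized volume $m$. Fix a
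$C^1$ vector field $V$ with flow $\Phi_t$, a potential $a\in C(M;\mathbb R)$,
and a kernel $K$ subject to the following standing hypothesis.
\begin{description}[leftmargin=2.8em]
\item[(K)] $K$ is continuous and nonnegative on $M\times M$, and for some
$\rho_0,\kappa_0>0$ one has $K(x,y)\ge\kappa_0$ if $d_g(x,y)<\rho_0$.
\end{description}
The operator of interest acts on continuous functions and is given by
\[
\cL=\cA+\cK,\qquad \cA=V+a,\qquad
(\cK u)(x)=\int_M K(x,y)u(y)\dd m(y).
\]
More precisely, $\cA$ is the generator of the strongly continuous positive
semigroup
\[
(T(t)u)(x)=\exp\Bigl(\int_0^t a(\Phi_sx)\dd s\Bigr)u(\Phi_tx),
\]
and $D(\cL)=D(\cA)$. Spectra $\sigma(\cdot)$ and spectral radii $r(\cdot)$ are
taken in $C(M;\mathbb C)$ with the supremum norm. We write $u\gg0$ if $u$ is
real and $\min_Mu>0$.

\begin{definition}
Put $s(\cL)=\sup\{\re z:z\in\sigma(\cL)\}$. We say that $\cL$ has a
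\emph{principal eigenvalue} if $\cL\varphi=s(\cL)\varphi$ for some
$\varphi\in D(\cA)$ with $\varphi\gg0$.
\end{definition}

\paragraph{Background and motivation.}
A principal eigenvalue may fail to exist, even when $V=0$. Criteria for that
case were found by B\"urger~\cite{Burger}, Coville~\cite{Coville}, and Shen and
Zhang~\cite{ShenZhang}; a nonlinear version is due to Zhang and
Zhao~\cite{ZhangZhao}. One-dimensional drifts were treated by Coville and
Hamel~\cite{CovilleHamel} and, through a Doeblin--Harris argument, by Cloez and
Gabriel~\cite{CloezGabriel}. Such problems can also be approached through the
general theory of irreducible semigroups~\cite{Nagel}, the perturbation theory
of resolvent-positive operators~\cite{Thieme}, or the Krein--Rutman theory
of~\cite{FGM}, which starts from an eigenvector and an adjoint eigenvector.

For an arbitrary flow on $M$, the criterion was established in~\cite{LZZ}. As in
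\cite{Burger,Thieme}, the proof there studies the compact operators
$P_\lambda=(\lambda-\cA)^{-1}\cK$. It derives a minorization that is uniform in
$\lambda$ and applies the Krein--Rutman theorem to $P_\lambda$ and its adjoint.
It then shows that $r(P_\lambda)$ is continuous and strictly decreasing, and
solves $r(P_\lambda)=1$. The remaining assertions use a simplicity theorem for
positive operators, the analytic Fredholm theorem and a maximizing invariant
measure.

\paragraph{Main results.}
The growth bound of the transport semigroup is
\[
\omega=\omega(a,V):=\lim_{t\to\infty}\frac1t\log\|T(t)\|
=\lim_{t\to\infty}\frac1t\max_{x\in M}\int_0^ta(\Phi_sx)\dd s .
\]
For $\re z>\omega$ set $R_z=(z-\cA)^{-1}$ and $P_z=R_z\cK$. We prove the main
theorem of~\cite{LZZ} in full.

\begin{mainthm}[Liang--Zhang--Zhang]\label{thm:A}
These three statements are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
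\item $\cL$ has a principal eigenvalue;
\item $s(\cL)>\omega$;
\item $r(P_{\lambda_0})>1$ for some $\lambda_0>\omega$.
\end{enumerate}
If they hold, the equation $r(P_\lambda)=1$ has exactly one root $\lambda_*$ in
$(\omega,\infty)$. This root equals $s(\cL)$. It is an isolated and
algebraically simple eigenvalue of $\cL$ with an eigenfunction $\varphi\gg0$,
and
\begin{equation}\label{eq:dominance}
\sigma(\cL)\cap\{z\in\mathbb C:\re z\ge\lambda_*\}=\{\lambda_*\}.
\end{equation}
\end{mainthm}

Our proof takes $\lambda_*$ to be the largest $\lambda$ for which
$u\le P_\lambda u$ has a nonzero solution $u\ge0$. Maximality forces every such
$u$ at $\lambda_*$ to be a strictly positive fixed point
(Lemma~\ref{lem:maximal}). Applied to the modulus of an eigenfunction, this
gives dominance and geometric simplicity. Applied to a generalized
eigenfunction, it gives algebraic simplicity. The function $r(P_\lambda)$ plays
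no part in the construction: its position relative to $1$ is read off afterwards
from the identity~\eqref{eq:sign}.

The device of maximizing over subsolutions and then taking moduli comes from
Wielandt's proof of the Perron--Frobenius theorem~\cite{Wielandt}. Schneider and
Turner~\cite{SchneiderTurner} carried arguments of this type to ordered Banach
spaces, and similar suprema define generalized principal eigenvalues of nonlocal
operators~\cite{BCV}. The reduction to $P_z$ and the use of the triangle
inequality for complex $z$ also appear in~\cite{LZZ}. Our contribution is to
apply Wielandt's principle once, in the variable $\lambda$, so that none of the
tools listed in the description of~\cite{LZZ} above is needed for
Theorem~\ref{thm:A}.

For completeness we also recover the two sufficient conditions deduced
in~\cite{LZZ}.

\begin{mainthm}[Liang--Zhang--Zhang]\label{thm:B}
If $\Phi_t$ has exactly one invariant probability measure $\mu$, then
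$\omega=\int_Ma\dd\mu$. Statements \textup{(i)--(iii)} of Theorem~\ref{thm:A}
then hold under either of these assumptions:
\begin{description}[leftmargin=3em]
\item[\textup{(BD)}] for some $C_0$, one has
$\int_0^t(a(\Phi_sx)-\omega)\dd s\ge-C_0$ for all $x\in M$ and $t\ge0$;
\item[\textup{(AC)}] $\mu\le C_1m$ for some constant $C_1$.
\end{description}
\end{mainthm}

\begin{mainthm}[Liang--Zhang--Zhang]\label{thm:C}
Suppose that $\Phi_tx=\gamma(t)\cdot x$, where $\gamma$ is a dense one-parameter
subgroup of a compact abelian Lie group $H$ that acts smoothly by isometries.
Let $\pi:M\to Q=M/H$ be the projection and $\eta=\pi_\#m$. For $q=\pi(x)$, let
$\nu_q$ be the image of the Haar probability measure under $h\mapsto h\cdot x$,
and put $\bar a(q)=\int_Ma\dd\nu_q$. Then $\bar a$ is continuous and
$\omega=\max_Q\bar a$. Statements \textup{(i)--(iii)} of Theorem~\ref{thm:A}
hold if
\[
\lim_{\lambda\downarrow\omega}\int_Q\frac{\mathrm d\eta(q)}{\lambda-\bar a(q)}
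=+\infty .
\]
\end{mainthm}

\paragraph{Organization of the paper.}
The whole proof of Theorem~\ref{thm:A} is in Section~\ref{sec:criterion}.
Section~\ref{sec:flows} deduces Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Principal eigenvalues on compact manifolds}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:A}. We begin with the textbook facts
that will be used.

For $\re z>\omega$ one has $R_z=\int_0^\infty e^{-zt}T(t)\dd t$
\cite[Theorem~II.1.10]{EngelNagel}. Hence
\begin{equation}\label{eq:kernel}
(P_zu)(x)=\int_0^\infty\!\!\int_M
e^{-zt+\int_0^ta(\Phi_sx)\dd s}\,K(\Phi_tx,y)\,u(y)\dd m(y)\dd t .
\end{equation}
The operator $\cK$ is compact by the Arzel\`a--Ascoli theorem. So $P_z$ is
compact, depends norm-continuously on $z$, and is positive for real $z$.

The Fredholm alternative \cite[Theorems~4.23 and~4.25]{Rudin} states that, for a
compact operator $S$, the range of $I-S$ is closed and has codimension
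$\dim\ker(I-S)<\infty$. In particular, nonzero spectral values of $S$ are
eigenvalues.

Finally, if $S$ is a positive operator on $C(M)$ and $\psi\gg0$, then
\begin{equation}\label{eq:collatz}
\min_M\frac{S\psi}{\psi}\le r(S)\le\max_M\frac{S\psi}{\psi}.
\end{equation}
Indeed, if $\alpha$ and $\beta$ denote the two bounds, then
$\alpha^n\psi\le S^n\psi\le\beta^n\psi$. Since $\|S^n\|=\|S^n\one\|$ is
comparable to $\|S^n\psi\|$, Gelfand's formula $r(S)=\lim\|S^n\|^{1/n}$
gives~\eqref{eq:collatz}.

\begin{lemma}\label{lem:fredholm}
Let $\re z>\omega$. Then $\ker(z-\cL)=\ker(I-P_z)$, and the range of $z-\cL$ is
closed, of codimension $\dim\ker(z-\cL)$. In particular, if $z\in\sigma(\cL)$,
then $z$ is an eigenvalue.
\end{lemma}

\begin{proof}
The map $z-\cA:D(\cA)\to C(M;\mathbb C)$ is bijective with inverse $R_z$. Thus
$(z-\cA)u=\cK u$ is equivalent to $u=P_zu$. For the other assertions, write
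$z-\cL=(I-\cK R_z)(z-\cA)$ and apply the Fredholm alternative to $\cK R_z$.
\end{proof}

Fix an integer $N$ with $N\rho_0>\operatorname{diam}M$.

\begin{lemma}\label{lem:positive}
Let $\lambda>\omega$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item Let $h\ge0$ be continuous and not identically zero. Then $R_\lambda h>0$
wherever $h>0$, and $P_\lambda^Nh\gg0$.
\item If $\re z=\lambda$ and $u\in C(M;\mathbb C)$, then
$|P_zu|\le P_\lambda|u|$. If equality holds at a point $x$ with $u(x)\ne0$, then
$z=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $h(x)>0$, then $(T(t)h)(x)>0$ for small $t$, so $(R_\lambda h)(x)>0$. By
(K), the function $\cK h$, and therefore $P_\lambda h$, is positive at every
point whose distance from $\{h>0\}$ is less than $\rho_0$. Any two points of $M$
are joined by $N$ steps of length less than $\rho_0$, so $P_\lambda^Nh\gg0$.

(b) The inequality is the triangle inequality in~\eqref{eq:kernel}. The
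integrand is continuous in $(t,y)$, so in the case of equality its argument is
constant wherever it is nonzero. Take $y=x$ and $t$ small, so that
$K(\Phi_tx,x)>0$. Then $e^{-zt}u(x)$ has constant argument on an interval of
values of $t$, and $z$ is real.
\end{proof}

Call $u\in C(M;\mathbb R)$ a \emph{subsolution at} $\lambda>\omega$ if
\[
0\le u\le P_\lambda u,\qquad u\not\equiv0,
\]
and let $\Sigma$ be the set of $\lambda>\omega$ at which a subsolution exists.
The next lemma is the core of the proof.

\begin{lemma}\label{lem:maximal}
If $\Sigma\neq\emptyset$, then $\Sigma$ has a largest element $\lambda_*$. Every
subsolution $u$ at $\lambda_*$ satisfies $P_{\lambda_*}u=u\gg0$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $\|P_\lambda\|\ge1$, whereas
$\|P_\lambda\|\le\|\cK\|/(\lambda-\max a)$ for $\lambda>\max a$. So
$\lambda_*:=\sup\Sigma$ is finite. Write $P=P_{\lambda_*}$, and choose
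subsolutions $u_n$ of norm one at points $\lambda_n\to\lambda_*$. By positivity,
$v_n=P_{\lambda_n}u_n$ is again a subsolution at $\lambda_n$, and $\|v_n\|\ge1$.
Since $P_{\lambda_n}\to P$ in norm and $P$ is compact, a subsequence of $(v_n)$
converges. Its limit is a subsolution at $\lambda_*$.

Now let $u$ be any subsolution at $\lambda_*$, and set $w=P^Nu$. By
Lemma~\ref{lem:positive}(a), $w\gg0$. If $Pu\ne u$, the same lemma gives
\[
Pw-w=P^N(Pu-u)\gg0 .
\]
By continuity, $P_\lambda w\ge w$ for some $\lambda>\lambda_*$, which
contradicts maximality. Hence $Pu=u$, and so $u=w\gg0$.
\end{proof}

We now prove Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Step 1: each of \textup{(i)--(iii)} implies $\Sigma\ne\emptyset$.}
If (iii) holds, then $P_{\lambda_0}u=\zeta u$ for some $u\ne0$ and $|\zeta|>1$.
Thus $|u|\le P_{\lambda_0}|u|$, and $\lambda_0\in\Sigma$.

If $z\in\sigma(\cL)$ and $\re z>\omega$, then $z$ is an eigenvalue by
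Lemma~\ref{lem:fredholm}, and each of its eigenfunctions $u$ satisfies
\begin{equation}\label{eq:modulus}
|u|=|P_zu|\le P_{\re z}|u| .
\end{equation}
So $\re z\in\Sigma$. This covers (ii).

If (i) holds with eigenfunction $\varphi\gg0$, then $\cK\varphi\gg0$, so
$\cA\varphi\le\alpha\varphi$ for some $\alpha<s(\cL)$. The derivative of
$e^{-\alpha t}T(t)\varphi$ is $e^{-\alpha t}T(t)(\cA-\alpha)\varphi\le0$. Hence
$T(t)\varphi\le e^{\alpha t}\varphi$, and $\omega\le\alpha<s(\cL)$. Thus (i)
implies (ii).

\medskip
From now on assume only that $\Sigma\ne\emptyset$. Let $\lambda_*>\omega$ be its
largest element and $\varphi$ a subsolution at $\lambda_*$. By
Lemmas~\ref{lem:maximal} and~\ref{lem:fredholm}, $\varphi\gg0$ and
$\cL\varphi=\lambda_*\varphi$.

\medskip
\emph{Step 2: dominance.}
Let $z\in\sigma(\cL)$ with $\re z\ge\lambda_*$, and let $u$ be any eigenfunction
for $z$. By~\eqref{eq:modulus} and maximality, $\re z=\lambda_*$.
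Lemma~\ref{lem:maximal} then shows that $|u|\gg0$ and that equality holds
in~\eqref{eq:modulus}. By Lemma~\ref{lem:positive}(b), $z=\lambda_*$. This
proves~\eqref{eq:dominance}. Therefore $s(\cL)=\lambda_*$, and (i) and (ii)
hold.

\medskip
\emph{Step 3: the spectral radius.}
For $\lambda>\omega$, apply $R_\lambda$ to
$\cK\varphi=(\lambda-\cA)\varphi+(\lambda_*-\lambda)\varphi$. This gives
\begin{equation}\label{eq:sign}
P_\lambda\varphi=\varphi+(\lambda_*-\lambda)R_\lambda\varphi .
\end{equation}
Since $R_\lambda\varphi\gg0$, it follows from~\eqref{eq:collatz} that
$r(P_\lambda)-1$ has the same sign as $\lambda_*-\lambda$. So (iii) holds, and
$\lambda_*$ is the unique root of $r(P_\lambda)=1$.

\medskip
\emph{Step 4: simplicity and isolation.}
By Step 2, an eigenfunction for $\lambda_*$ has no zeros. From any element of
$\ker(\lambda_*-\cL)$ we can subtract a multiple of $\varphi$ to create a zero.
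Hence this kernel is $\mathbb C\varphi$.

Suppose that $(\cL-\lambda_*)v=\varphi$ for some $v\in D(\cA)$. After taking the
real part and adding a large multiple of $\varphi$, we may assume $v\gg0$.
Applying $R_{\lambda_*}$ gives $P_{\lambda_*}v-v=R_{\lambda_*}\varphi\gg0$,
contrary to Lemma~\ref{lem:maximal}. So $\varphi$ is not in the range $Y$ of
$\lambda_*-\cL$.

By Lemma~\ref{lem:fredholm}, $Y$ is closed and has codimension one. Therefore
$C(M;\mathbb C)=\mathbb C\varphi\oplus Y$, and $\lambda_*-\cL$ maps
$D(\cA)\cap Y$ bijectively onto $Y$. In other words, $\cL=\lambda_*\oplus\cL_Y$,
where $\cL_Y$ is a closed operator in $Y$ whose resolvent set contains
$\lambda_*$. As resolvent sets are open, $\lambda_*$ is isolated in
$\sigma(\cL)$. Its spectral projection is the projection onto $\mathbb C\varphi$
along $Y$, so it is algebraically simple.
\end{proof}

\section{Uniquely ergodic flows and compact abelian group actions}
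\label{sec:flows}

We next deduce Theorems~\ref{thm:B} and~\ref{thm:C}. The route, through the
quantity
\[
I(\lambda)=\int_MR_\lambda\one\dd m
\]
and Jensen's inequality, is that of~\cite{LZZ}. The only change is that the
minorization is needed at a single value of $\lambda$, where it follows from
compactness.

\begin{proposition}\label{prop:mass}
If $I(\lambda)\to\infty$ as $\lambda\downarrow\omega$, then statement
\textup{(iii)} of Theorem~\ref{thm:A} holds.
\end{proposition}

\begin{proof}
Fix $\Lambda>\omega$. The operator $P_\Lambda^{N+1}$ has the integral kernel
$G(\cdot,y)=P_\Lambda^NR_\Lambda K(\cdot,y)$. This kernel is continuous on
$M\times M$, because $y\mapsto K(\cdot,y)$ is continuous into $C(M)$. It is
everywhere positive by Lemma~\ref{lem:positive}(a), so $c=\min G>0$. Also
$\kappa=\min\cK\one>0$. For $\omega<\lambda\le\Lambda$ we have
$P_\lambda\ge P_\Lambda$ by~\eqref{eq:kernel}, and hence
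\[
P_\lambda^{N+2}\one\ge\kappa P_\Lambda^{N+1}R_\lambda\one
\ge c\kappa I(\lambda)\one .
\]
By~\eqref{eq:collatz}, $r(P_\lambda)^{N+2}\ge c\kappa I(\lambda)$, which exceeds
$1$ for $\lambda$ near $\omega$.
\end{proof}

Recall the standard formula
\begin{equation}\label{eq:variational}
\omega=\max_\nu\int_Ma\dd\nu ,
\end{equation}
where $\nu$ runs over the $\Phi_t$-invariant probability measures. Integrating
the definition of $\omega$ gives $\int a\dd\nu\le\omega$. Equality is attained
by any weak-$*$ limit point, as $t\to\infty$, of
$t^{-1}\int_0^t\delta_{\Phi_sx_t}\dd s$, where $x_t$ maximizes
$\int_0^ta(\Phi_sx)\dd s$. For an invariant $\nu$ and $\lambda>\omega$, Jensen's
inequality gives
\begin{equation}\label{eq:jensen}
\int_MR_\lambda\one\dd\nu
=\int_0^\infty e^{-\lambda t}\int_Me^{\int_0^ta(\Phi_sx)\dd s}\dd\nu(x)\dd t
\ge\frac1{\lambda-\int_Ma\dd\nu}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
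The value of $\omega$ is given by~\eqref{eq:variational}. Under (BD) we have
$T(t)\one\ge e^{\omega t-C_0}$, so $I(\lambda)\ge e^{-C_0}/(\lambda-\omega)$.
Under (AC), inequality~\eqref{eq:jensen} gives
$I(\lambda)\ge C_1^{-1}/(\lambda-\omega)$. In both cases
Proposition~\ref{prop:mass} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The function $x\mapsto\int_Ha(h\cdot x)\dd h$ is continuous and $H$-invariant,
so $\bar a$ is continuous. By Fubini's theorem, every $H$-invariant probability
measure $\nu$ satisfies
\begin{equation}\label{eq:haar}
\int_M\psi\dd\nu=\int_M\Bigl(\int_M\psi\dd\nu_{\pi(x)}\Bigr)\dd\nu(x),
\qquad\psi\in C(M).
\end{equation}
Since $\gamma(\mathbb R)$ is dense in $H$, every $\Phi_t$-invariant probability
measure $\nu$ is $H$-invariant, and so $\int a\dd\nu\le\max\bar a$. Each $\nu_q$
is $\Phi_t$-invariant, so~\eqref{eq:variational} yields $\omega=\max\bar a$.
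The volume $m$ is $H$-invariant as well. Taking $\nu=m$ and
$\psi=R_\lambda\one$ in~\eqref{eq:haar}, and using~\eqref{eq:jensen} for each
$\nu_q$, we get
\[
I(\lambda)\ge\int_Q\frac{\mathrm d\eta(q)}{\lambda-\bar a(q)} .
\]
Proposition~\ref{prop:mass} completes the proof.
\end{proof}

\section{Conclusion}

Each of the three conditions in Theorem~\ref{thm:A} is equivalent to the
existence of one nonnegative subsolution above the threshold $\omega$. The
principal eigenvalue is the largest parameter admitting such a subsolution.
Compactness of $\cK$ shows that this parameter is attained, and positivity of
$K$ near the diagonal turns its subsolutions into solutions. Those two
properties, with the Fredholm alternative, account for all the spectral
conclusions of the theorem.

\end{document}
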